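\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\title{Universality of Four-Valent GKM Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The GKM graph of a manifold determines its equivariant cohomology, and one would like to know which graphs come from projective varieties or K\"ahler manifolds. We show that already for four-valent graphs this question is as general as the solvability of polynomial equations. To every system of equations over $\ZZ$ we attach an eight-dimensional Hamiltonian GKM manifold whose graph belongs to a smooth projective fourfold over an infinite field $k$ if and only if the system has a solution in $k$. No smaller dimension is possible. The graphs are iterated blow-ups of GKM fiber bundles over polygons.
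\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a torus act on a compact symplectic manifold in a Hamiltonian fashion, or algebraically on a smooth projective variety. The action is \emph{GKM}, after Goresky, Kottwitz and MacPherson \cite{GKM}, if it has finitely many fixed points and the tangent weights at each of them are pairwise independent. The fixed points and the invariant two-spheres then form a graph $\Gamma$, with edges labeled by weights, from which the equivariant cohomology ring can be computed. Guillemin and Zara \cite{GZ} studied such graphs for their own sake, and Guillemin, Sabatini and Zara \cite{GSZ} developed a theory of fiber bundles between them.

Behind this combinatorial theory stands the realization problem: which graphs come from geometry, and from which kind of geometry? For toric manifolds and flag manifolds the symplectic and algebraic answers agree, and the varieties exist over every field. Tolman \cite{To} found the first six-dimensional Hamiltonian GKM manifold with no invariant K\"ahler structure. Goertsches, Konstantis and Zoller \cite{GKZ} obtained infinitely many more by realizing GKM fiber bundles over polygons; for flag fibers see \cite{GKWZ}. In these examples the obstruction is a convexity condition that can be seen in the graph. One might hope that further conditions of this kind would single out the K\"ahler graphs among the Hamiltonian ones.

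In this paper we show that in dimension eight any such list of conditions must contain all of plane incidence geometry. By a \emph{configuration} $\cC$ we mean a simple matroid of rank three on $\{1,\ldots,n\}$. Its rank two flats are denoted by $B_1,\ldots,B_m$. A \emph{realization} of $\cC$ over a field $k$ consists of points $P_1,\ldots,P_n$ and lines $\ell_1,\ldots,\ell_m$ of $\PP^2_k$ such that $P_j\in\ell_i$ if and only if $j\in B_i$.

\begin{theorem}\label{thm:main}
For every configuration $\cC$ one can construct a four-valent GKM graph $\Gamma$, with labels in $\ZZ^2$, that has the following properties.
\begin{enumerate}
\item $\Gamma$ is the graph of a Hamiltonian GKM action of a two-torus on a compact eight-dimensional manifold.
\item Every smooth projective GKM variety with graph $\Gamma$, over any field $k$, determines a realization of $\cC$ over $k$, up to projective equivalence.
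\item If $k$ is infinite, every realization of $\cC$ over $k$ arises in this way.
\end{enumerate}
In particular, $\Gamma$ is the graph of a K\"ahler GKM manifold if and only if $\cC$ is realizable over $\CC$.
\end{theorem}

By Mn\"ev's universality theorem, configurations encode arbitrary systems of polynomial equations. It follows that there are GKM fourfolds whose graphs force any given number field into the field of definition. There are also Hamiltonian GKM manifolds whose graphs are algebraic only in one given positive characteristic.

The closest earlier results are the instances of Vakil's ``Murphy's law'' \cite{Va} for toric vector bundles, due to Payne \cite{Pa} and, over smooth projective bases, to N{\o}dland \cite{No}. We owe to them the idea that the weights of an equivariant $\PP^2$-bundle can record incidences. They place the points and lines of a configuration on the rays of a fan of large dimension, and read off incidences between adjacent rays. For a fourfold the base is a surface, where every ray has only two neighbors. We therefore place only the lines on the rays, and remember the points by blowing up their orbit closures. These surfaces are mutually tangent along the boundary, and the main difficulty is to blow up all of them while keeping the space smooth and GKM. The symplectic examples are glued from K\"ahler pieces, as was Tolman's, using the method of Thurston and Gompf \cite{Go}.

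The paper is arranged as follows. Section~\ref{sec:bundles} begins with an example and then constructs the fiber bundles. In Section~\ref{sec:blowups} we analyze the blow-ups. In Section~\ref{sec:realizations} we define $\Gamma$ and prove parts (1) and (3) of Theorem~\ref{thm:main}. Part (2) is proved in Section~\ref{sec:recover}, and Section~\ref{sec:consequences} contains the applications.

\section{Fiber Bundles over Toric Surfaces}\label{sec:bundles}

Throughout, $T=\mathbb{G}_m^2$ is the split torus with character lattice $\Lambda=\ZZ^2$, and $\chi^a$ is the character corresponding to $a\in\Lambda$. In the symplectic setting $T$ is replaced by its compact form.

\subsection{Motivating example}

Let $T$ act on $\CC^4$, with coordinates $x_1,x_2,U,V$ of weights $(1,0)$, $(0,1)$, $a$, $b$, where $a$ and $b$ are independent and have positive entries. A point $(u,v)$ of the plane gives an orbit closure
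$$Z_{u,v}=\{U=u\chi^a,\ V=v\chi^b\},\qquad \chi^{(p,q)}=x_1^px_2^q\; .$$
All these surfaces pass through the origin. Blow up $Z_{0,0}$. On the strict transform of a general $Z_{u,v}$ we have $V/U=(v/u)\chi^{b-a}$.

If both entries of $b-a$ are positive, we are back in the same situation with weights $a$ and $b-a$. So successive blow-ups perform the Euclidean algorithm. If one entry of $b-a$ is zero, the GKM condition is lost. If the entries have opposite signs, the strict transform is singular unless $b-a=\pm(1,-1)$, in which case it is the blow-up of $\CC^2$ at a point. We will choose weights for which the algorithm can only stop in this last way, and show that afterwards many further blow-ups are possible.

\subsection{GKM varieties and their graphs}\label{ssec:graphs}

A \emph{GKM variety} over $k$ is a smooth, projective, geometrically connected $T$-variety which, over $\bar k$, has finitely many fixed points, with pairwise independent tangent weights at each. Each weight at a fixed point $p$ belongs to a unique invariant curve. This curve is a $\PP^1$ joining $p$ to another fixed point $q$, and we denote the weight by $\alpha(p,q)$. These curves are the edges of the graph. Isomorphisms of graphs are required to preserve $\alpha$. For a symplectic or K\"ahler manifold the weights are those of an invariant compatible almost complex structure.

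A generic cocharacter $\xi$ orients the edges. There is a unique \emph{source}, the vertex at which all weights are positive on $\xi$. An automorphism of the graph fixes the source and all edges at any vertex that it fixes, so it is trivial. Applying this to the Galois action, we see that all fixed points are $k$-rational.

An \emph{integral class} is a map $c$ from the vertices to $\Lambda$ such that, on each edge, $c(p)-c(q)$ is an integer multiple of $\alpha(p,q)$. The weights of an equivariant line bundle form an integral class, and the integer is the degree of the bundle on that edge.

Let $Z$ be a smooth invariant surface in a GKM fourfold, with normal weights $\gamma,\delta$ at a fixed point $p$. Blowing up $Z$ replaces $p$ by two fixed points, where these weights become $(\gamma,\delta-\gamma)$ and $(\gamma-\delta,\delta)$. Suppose that the blow-up is again GKM. Then $\gamma$ and $\delta$ are distinct modulo the label of each edge of $Z$ at $p$, so there is only one way of joining the new vertices over that edge. Hence the new graph is determined by the old graph and the subgraph of $Z$; compare \cite{GZ}.

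\subsection{Lists of points}

A \emph{list} is a finite sequence of distinct points of the affine plane with coordinates $(u,v)$. Its \emph{pattern} records which of its points have the same $u$-coordinate and which have the same $v$-coordinate. Let $(u_0,v_0)$ be the first point. A \emph{$u$-move} deletes this point and all others with $u=u_0$, and replaces each remaining point by
$$\Big(u-u_0,\ \frac{v-v_0}{u-u_0}\Big)\; .$$
A \emph{$v$-move} is defined by exchanging the roles of $u$ and $v$. A line is \emph{oblique} if it is parallel to neither axis.

\begin{definition}
A list is \emph{general} if, in it and in every list obtained from it by moves, no oblique line through the first point contains two other points.
\end{definition}

After a $u$-move on a general list, two points have the same first coordinate exactly when they did before. They have the same second coordinate exactly when both had $v=v_0$. The same holds symmetrically for $v$-moves. Therefore \emph{the pattern of a general list determines the patterns of all lists obtained from it}.

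\begin{definition}
Let $B\subset\{1,\ldots,n\}$. A \emph{$B$-list} is a general list
$$(Q_1,P_1,Q_2,P_2,\ldots,Q_n,P_n)$$
in which the $v$-coordinates are distinct, $u$ vanishes exactly at the points $P_j$ with $j\in B$, and the nonzero $u$-coordinates are distinct.
\end{definition}

All $B$-lists have the same pattern. The purpose of the points $Q_j$ is to hide any further relations among the $P_j$.

\begin{lemma}\label{lem:general}
Suppose that $P_1,\ldots,P_n$ satisfy the conditions on coordinates in this definition. Then they form a $B$-list with every $(Q_1,\ldots,Q_n)$ in a nonempty Zariski open set.
\end{lemma}

\begin{proof}
There are finitely many sequences of moves, so we may assume that the coordinates of the $Q_j$ are algebraically independent over $k$. Moves are birational. After any sequence of moves, the coordinates of the remaining $P_j$ thus lie in the field generated by the $Q_j$ already used, and the coordinates of the remaining $Q_j$ are algebraically independent over that field. In particular a point $Q_j$ is deleted only when it comes first, and at that moment it lies on no line through two other points.

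If the first point is $P_j$, then the preceding move, say a $u$-move, was made at $Q_j=(u_0,v_0)$. Suppose that three points now lie on a line $v=\lambda u+\mu$. Before the move they lay on the curve
$$v=v_0+\mu(u-u_0)+\lambda(u-u_0)^2\; .$$
The graph of a polynomial of degree at most two is determined by three of its points. So this curve is independent of $Q_j$ and passes through $Q_j$, which is impossible.
\end{proof}

\subsection{The weights}

From now on $N=2n$. A vector in $\ZZ^2$ is \emph{positive} if both its entries are positive, \emph{negative} if both are negative, and \emph{definite} in either case. The vectors $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$ are \emph{small}. A small vector and a definite vector are always independent.

Let $a,b$ be positive. A \emph{subtraction step} replaces $b$ by $b-a$ if $b-a$ is positive, and replaces $a$ by $a-b$ if $b-a$ is negative. Otherwise no step is possible.

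\begin{definition}
Two positive vectors $w=(w_1,w_2)$ and $w'=(w_1',w_2')$ are \emph{compatible} if they are independent and the pair $a=(w_1,w_1')$, $b=(w_2,w_2')$ satisfies one of the following conditions:
\begin{enumerate}
\item $N$ successive subtraction steps are possible;
\item fewer than $N$ steps lead to a pair with $b-a=\pm(1,-1)$, all of whose entries exceed $N+1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:walk}
For every large integer $W$ there is a sequence of positive vectors $w^0=(W,1),\ w^1,\ \ldots,\ w^r=(1,W)$ in which consecutive terms are compatible.
\end{lemma}

\begin{proof}
Consider the primitive positive vectors $\nu$ that are reduced to $(1,1)$ by fewer than $N$ subtractions of the smaller entry from the larger. There are finitely many of them. They cut the positive quadrant into open cones, on each of which the first $N$ subtractions are given by the same linear maps. Two independent vectors in the same cone satisfy (1).

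For each $\nu$ choose $e_\nu\in\ZZ^2$ with $\det(\nu,e_\nu)=1$. For large $W$, the vectors $W\nu\pm e_\nu$ lie in the two cones next to $\nu$. They undergo the same subtractions as $\nu$ until they become $(W,W)\pm e'$, where $e'$ is independent of $W$ and its two entries differ by one. So they satisfy (2). Now list $(W,1)$, all the vectors $W\nu\pm e_\nu$, and $(1,W)$ in order of slope.
\end{proof}

We fix such a sequence, with $W>N+2$.

\subsection{The fiber bundle}\label{ssec:bundle}

Let $X$ be a smooth projective toric surface for $T$ with $m(2r+3)$ maximal cones. Divide its fan into $m$ \emph{sectors} of $2r+3$ consecutive cones. To the successive rays of each sector we attach the triples of integers
\begin{equation}\label{eq:triples}
(0,w^0),\ldots,(0,w^r),\ (1,0,W),\ (1,0,W+1),\ (0,w^r),\ldots,(0,w^0)\; .
\end{equation}
The rays shared by two sectors are the \emph{junctions}; they carry $(0,W,1)$. The middle cone of a sector is \emph{central}, its two neighbors are \emph{switching}, and its other cones are \emph{ordinary}. Let $U_\sigma$ be the affine chart of a cone $\sigma$, and let $X_i$ be the union of the charts of the $i$-th sector.

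When working over a maximal cone $\sigma$ we write a character as the pair of its values on the two primitive generators of $\sigma$. The coordinates $x_1,x_2$ of $U_\sigma$ then have weights $(1,0)$ and $(0,1)$. The triples on the two rays define three characters $a_0,a_1,a_2$. Let $T$ act on $T\times\PP^2$ through the first factor, and embed this space in $U_\sigma\times\PP^2$ by
\begin{equation}\label{eq:chart}
\big(t,(1:u:v)\big)\longmapsto\big(t,(\chi^{a_0}(t):\chi^{a_1}(t)u:\chi^{a_2}(t)v)\big)\; .
\end{equation}
The characters of adjacent cones agree on their common ray. Hence these charts glue to an equivariant $\PP^2$-bundle $M_0\to X$. We will see that $M_0$ is GKM. Its graph $\Gamma_0$ is then a GKM fiber bundle in the sense of \cite{GSZ}, with base a polygon and fiber the complete graph $K_3$.

\section{Blow-ups along Orbit Closures}\label{sec:blowups}

In this section we work over one sector $X_i$, over any field, and we fix a $B$-list $(R_1,\ldots,R_N)$. Let $M_0^i$ be the restriction of $M_0$ to $X_i$. Let $M_j^i$ be the blow-up of $M_{j-1}^i$ along the closure of $T\times\{R_j\}$. The closures in $M^i_j$ of the orbits $T\times\{R_l\}$ with $l>j$ are the \emph{remaining surfaces}.

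\begin{theorem}\label{thm:local}
For $0\leqslant j\leqslant N$, the variety $M_j^i$ and its remaining surfaces are smooth, and the tangent weights at each fixed point are pairwise independent. The following data depend on $B$, but not on the field or on the choice of $B$-list: the fixed points, their weights, the remaining surfaces through each fixed point, and the tangent weights of these surfaces.
\end{theorem}

Each $M_j^i$ is proper over $X_i$, so every nonempty closed invariant subset contains a fixed point. It is therefore enough to work near the fixed points over one maximal cone $\sigma$.

\subsection{Local forms}

We show by induction on $j$ that each fixed point lying on a remaining surface has local coordinates, consisting of eigenfunctions, of one of three types. Below $u,v,\lambda,h$ are constants that depend on the surface.

\smallskip
\emph{Type I.} The coordinates are $x_1,x_2,U,V$, where $U,V$ have independent positive weights $a,b$. The remaining surfaces through the point are
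$$U=u\chi^a,\qquad V=v\chi^b\; .$$

\emph{Type II.} Up to exchanging $x_1$ and $x_2$, the coordinates are $x_1,x_2,s,z$, where $s$ has weight $(1,-1)$, and $z$ has a weight $d$ whose entries exceed $N+1-j$. The remaining surfaces through the point are
$$f_\lambda=0,\qquad z=h\chi^d\; ,$$
where $f_0=s$ and $f_\lambda=sx_2-\lambda x_1$ for $\lambda\neq0$.

\smallskip
\emph{Type III.} The coordinates are $y_1,y_2,f,z$, where $y_1,y_2$ have independent small weights. The weights $\gamma,d$ of $f,z$ are independent, with $\gamma$ negative and $d$ positive. The remaining surfaces through the point are
$$f=0,\qquad z=h\chi^d\; .$$

\smallskip
If $d$ is positive, the monomial $\chi^d$ in $x_1,x_2$ vanishes to order at least two at the fixed point. So in all three types the surfaces are smooth. In all three types the four weights are pairwise independent.

\subsection{The initial stage}\label{ssec:initial}

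For $j=0$ we read the local forms from \eqref{eq:chart}.

Over an \emph{ordinary} cone, all surfaces are sections through $(1:0:0)$. This point has Type I with $(a,b)=(a_1,a_2)$, and the constants $(u,v)$ form the given list. The other two fixed points have vertical weights $(-a,b-a)$ and $(-b,a-b)$. By compatibility $b-a$ is definite or equals $\pm(1,-1)$, so the four weights at each are pairwise independent.

Over a \emph{switching} cone we may take $a_0=(0,1)$, $a_1=(1,0)$ and $a_2=(W,W')$, with $W'\in\{W,W+1\}$. The point $(1:0:0)$ has Type II and lies on all the surfaces, with $\lambda=u$. The point $(0:1:0)$ has Type II and lies on those with $u\ne0$, with $\lambda=1/u$.

Over the \emph{central} cone $a_0=(1,1)$, $a_1=0$ and $a_2=(W,W+1)$. The surfaces with $u\neq0$ are sections through $(0:1:0)$. This point has Type I, with $a=(1,1)$, $b=(W,W+1)$ and constants $(1/u,v/u)$. The surfaces with $u=0$ are sections through $(1:0:0)$, which has Type III.

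In the last two cases no surface passes through $(0:0:1)$, where the vertical weights are negative and independent.

\subsection{The inductive step}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $p$ be a fixed point on the next center, whose constants we mark with the subscript $0$. Near $p$ the center is given by two equations $F=G=0$. Over $p$ there are two fixed points, $p'$ with coordinates $F,G/F$ and $p''$ with coordinates $F/G,G$, each completed by two coordinates along the center.

\emph{Type I.} Here $F=U-u_0\chi^a$ and $G=V-v_0\chi^b$. Suppose first that $b-a$ is positive. A surface with $u\neq u_0$ becomes
$$F=(u-u_0)\chi^a,\qquad G/F=\frac{v-v_0}{u-u_0}\,\chi^{b-a}\; .$$
Thus $p'$ has Type I. Its weights come from a subtraction step, and its constants from a $u$-move. A surface with $u=u_0$ becomes $F/G=0$, $G=(v-v_0)\chi^b$, so $p''$ has Type III. The case of negative $b-a$ is symmetric and gives a $v$-move.

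Over the central cone $b-a$ is always positive, since $W>N$. Over an ordinary cone, compatibility leaves only one more case: $b-a=\pm(1,-1)$, and the entries of $a,b$ exceed $N+1$. Then $p'$ has Type II with $s=G/F$ and $z=F$. It lies on the surfaces with $u\ne u_0$, and $\lambda=(v-v_0)/(u-u_0)$. Symmetrically, $p''$ has Type II and lies on the surfaces with $v\neq v_0$.

\emph{Type II.} Here $F=f_{\lambda_0}$ and $G=z-h_0\chi^d$. The weight $\gamma$ of $F$ is $(1,0)$ if $\lambda_0\neq0$ and $(1,-1)$ if $\lambda_0=0$. In both cases $F=(\lambda-\lambda_0)\chi^\gamma$ on the open orbit of the surface with constants $\lambda,h$. If $\lambda\neq\lambda_0$, this surface becomes
$$f_\lambda=0,\qquad G/F=\frac{h-h_0}{\lambda-\lambda_0}\,\chi^{d-\gamma}\; .$$
Hence $p'$ has Type II, with coordinates $x_1,x_2,s,G/F$, and the entries of $d$ have dropped by at most one. If $\lambda=\lambda_0$, the surface becomes $F/G=0$, $G=(h-h_0)\chi^d$. The tangent weights of the center are small, $\gamma-d$ is negative, and $\gamma,d$ are independent. So $p''$ has Type III.

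\emph{Type III.} Here $F=f$ and $G=z-h_0\chi^d$. All remaining surfaces pass to $p''$, which has Type III with weights $\gamma-d$ and $d$. At $p'$ the weights $\gamma$ and $d-\gamma$ are definite and independent.

This completes the induction. It remains to see what the outcome depends on. At a point of Type III it does not depend on the constants. At a point of Type II it depends only on which of the $\lambda$ are equal and which are zero, and the $\lambda$ do not change from one step to the next. Over a switching cone this information is determined by $B$. Over the central cone only $u$-moves occur, and the first coordinates $1/u$ are distinct.

Over an ordinary cone, the constants at the point of Type I form a list obtained from the $B$-list by moves prescribed by the weights. Its pattern is therefore determined by $B$. If this point splits into two points of Type II, the pattern says which surfaces pass through each and which have $\lambda=0$. The nonzero $\lambda$ are distinct, because the list is general.
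\end{proof}

\begin{remark}\label{rem:central}
Over the central cone all centers are sections. So $M_N^i\to X_i$ is smooth there, and its fiber over the fixed point is obtained from $\PP^2$ by $N$ blow-ups at fixed points. The center corresponding to $P_j$ lies over $(1:0:0)$ if $j\in B$, and over $(0:1:0)$ if $j\notin B$.
\end{remark}

\section{Realizations of the Graph}\label{sec:realizations}

\subsection{The Hamiltonian manifold}

Here $k=\CC$. A single line is always realizable, so by Lemma~\ref{lem:general} we can choose a $B_i$-list $R^i$ for each $i$. No relation between these lists is assumed. Let $M^i_j\to X_i$ be the varieties of Section~\ref{sec:blowups} built from $R^i$.

Let $K_i\subset X_i$ be the union of the toric curves of the rays strictly inside the $i$-th sector. The sets $K_i$ are compact and disjoint, and together they contain all fixed points. Their complement $X^\circ$ is the union of the charts $U_\rho$ of the junctions.

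Let $\mathcal R$ be the connected variety of $N$-tuples of points of $\CC^2$ with distinct $v$-coordinates. Over $U_\rho$ the orbit closure of a point $(u,v)$ is the section $U=ux^W$, $V=vx$, where $x$ is a character with value one on $\rho$. Since $W>N$, the successive blow-ups are described by $v$-moves, whose formulas are regular on $\mathcal R$. We get equivariant smooth projective morphisms
$$\mathcal M_j\longrightarrow X^\circ\times\mathcal R\; ,$$
each obtained from the previous one by blowing up a section. Over $(X_i\cap X^\circ)\times\{R^i\}$ they agree with $M_j^i$.

Choose a smooth map $R\colon X\to\mathcal R$, invariant under the compact torus, that equals $R^i$ near $K_i$. For this, join a base point of $\mathcal R$ to each $R^i$ by a path, and compose these paths with invariant bump functions with disjoint supports. Pull back $\mathcal M_j$ by $x\mapsto(x,R(x))$ and glue it to $M_j^i$ over a neighborhood of $K_i$. This gives compact manifolds $M_j$ with an action of the compact torus. Put $M=M_N$ and let $\pi\colon M\to X$ be the projection.

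By Theorem~\ref{thm:local}, each $M_j$ has a GKM graph $\Gamma_j$. The rule of Section~\ref{ssec:graphs} applies equally to fiberwise blow-ups along sections, so $\Gamma_j$ is determined by $\Gamma_{j-1}$ and the sets $B_i$. We define
$$\Gamma=\Gamma_N\; .$$
It does not depend on the lists $R^i$. Let $H$ be the pull-back to $M$ of the tautological bundle $\cO(1)$ of $M_0$, and let $E_j$ be the pull-back of the line bundle of the $j$-th exceptional divisor. Their weights are integral classes on $\Gamma$.

\begin{proposition}\label{prop:ham}
$M$ is a Hamiltonian GKM manifold with graph $\Gamma$.
\end{proposition}

\begin{proof}
Near the $K_i$ the map $\pi$ is holomorphic, and over $X^\circ$ it is a submersion with complex fibers. Over $X^\circ$, the almost complex structures that extend the fiberwise one and make $d\pi$ complex linear form an affine space. A partition of unity therefore gives an invariant almost complex structure $J$ on $M$ of this kind that is the given one near the $K_i$.

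For integers $d_0\gg d_1\gg\cdots\gg d_N\gg0$, the line bundle $A=d_0H-\sum d_jE_j$ is relatively very ample on $\mathcal M_N$ and on each $M_N^i$. Locally over $X$ we pull back the Fubini--Study connection by a relative embedding. This gives connections on $A$ whose Chern forms tame $J$ on $\ker d\pi$. Patch them with a partition of unity on $X$, and average over the torus. On $\ker d\pi$, the Chern form $\eta$ of the resulting connection is an average of taming forms, so it tames $J$.

Let $\omega_X$ be an invariant K\"ahler form on $X$. Then $\pi^*\omega_X(\zeta,J\zeta)\geqslant0$, with equality only for $\zeta\in\ker d\pi$. By compactness, $\omega=\eta+C\pi^*\omega_X$ tames $J$ for large $C$. So $\omega$ is symplectic and has the same weights as $J$. Both of its terms have moment maps, the first because it comes from an invariant connection on an equivariant line bundle.
\end{proof}

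\subsection{The projective varieties}

\begin{proposition}\label{prop:alg}
Let $(P_j,\ell_i)$ be a realization of $\cC$ over an infinite field $k$. There is a GKM variety $V\to X$ over $k$ with graph $\Gamma$ whose fiber over $1\in T$ is the blow-up of $\PP^2$ at $Q_1,P_1,\ldots,Q_n,P_n$, for suitable points $Q_j$.
\end{proposition}

\begin{proof}
Choose a general line at infinity and a general affine function $v$, and let $u_i$ be an affine equation of $\ell_i$. Then $(u_i,v)$ are affine coordinates. The function $v$ separates the $P_j$, and $u_i$ separates those not on $\ell_i$. By Lemma~\ref{lem:general} there are $k$-points $Q_j$ such that, for every $i$, the sequence $(Q_1,P_1,\ldots,Q_n,P_n)$ is a $B_i$-list in the coordinates $(u_i,v)$.

Over $X_i$ use the charts \eqref{eq:chart} with $u=u_i$. If $u_{i+1}=\lambda u_i+\mu v+\kappa$, then over the junction of these two sectors the fiber coordinates are related by
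$$U_{i+1}=\lambda U_i+\mu x^{W-1}V+\kappa x^W\; .$$
This is an isomorphism, so the charts glue to an equivariant $\PP^2$-bundle $V_0\to X$. Its graph is $\Gamma_0$: the weights $0,W,1$ are distinct, and this determines the edges over the junctions.

Now blow up the orbit closures of the $N$ points in order. Over each $X_i$ this is the construction of Section~\ref{sec:blowups}. By Theorem~\ref{thm:local} and Section~\ref{ssec:graphs}, the $j$-th blow-up is a GKM variety with graph $\Gamma_j$.
\end{proof}

\section{Recovering the Configuration}\label{sec:recover}

Let $V$ now be an arbitrary GKM variety over a field $k$ with graph $\Gamma$. All constructions below are defined over $k$, and their properties may be checked over $\bar k$. We use repeatedly that a nonempty closed invariant subset of $V$ contains a fixed point.

\subsection{Line bundles}

For a generic cocharacter $\xi$, let $C_p$ be the set of points that tend to the fixed point $p$ under $\xi(t)$ as $t\to0$. By Bia{\l}ynicki-Birula \cite{BB,BB2}, the $C_p$ are affine spaces, and the normal weights of $C_p$ at $p$ are the weights that are negative on $\xi$. Moreover, the fixed points can be ordered so that $\overline{C_p}$ contains none that precede $p$. An edge at $p$ whose label is negative on $\xi$ then leads to an earlier point.

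\begin{lemma}\label{lem:bundles}
\begin{enumerate}
\item Every integral class comes from an equivariant line bundle on $V$.
\item If an equivariant line bundle $L$ has nonnegative degree on all edges, then it has an eigensection that does not vanish at the source of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be the first point at which the class $c$ is nonzero. Then $c(p)$ is an integer multiple of each normal weight of $C_p$, so $C_p$ has codimension at most one. If $p$ is the source, subtract a constant class. Otherwise subtract a multiple of the class of $\cO(\overline{C_p})$. The result vanishes at $p$ and at all earlier points, and we continue by induction.

(2) The open cell is an affine space, so the closures $D_q$ of the cells of codimension one form a basis of $\operatorname{Pic}V$. If $L'$ is ample, some power of $L'$ has an eigensection that is nonzero at the source, and hence on the whole open cell. So $L'$ has nonnegative coordinates in this basis.

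Every curve degenerates under $T$ to an effective sum of edges, so $L$ is nef. It is therefore a limit of ample $\QQ$-classes, and $L\simeq\cO(\sum n_qD_q)$ with all $n_q\geqslant0$. The canonical section has the required property.
\end{proof}

\subsection{The projection to the base}

The map $M\to X$ sends each vertex of $\Gamma$ to a fixed point $x_\sigma$ of $X$. It contracts each edge or maps it with positive degree onto a toric curve. The vertices over $x_\sigma$ are connected by contracted edges, since this holds for $\Gamma_0$ and is preserved by the blow-ups.

\begin{proposition}\label{prop:projection}
This map of vertices is induced by an equivariant morphism $\pi\colon V\to X$ with $\pi_*\cO_V=\cO_X$, unique up to translation by $T$.
\end{proposition}

\begin{proof}
For an ample equivariant line bundle $A$ on $X$, let $L_A$ be a line bundle on $V$ whose weights are pulled back from $A$. It has nonnegative degree on all edges.

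Choose a generic $\xi$ inside a maximal cone $\sigma$. A descending path that starts over $x_\sigma$ stays over $x_\sigma$, so the source of $\xi$ lies there. Lemma~\ref{lem:bundles} gives an eigensection $s_{A,\sigma}$ of $L_A$ that is nonzero at this source. As $L_A$ is trivial on contracted edges, the section is nonzero at every vertex over $x_\sigma$. So the base locus of $L_A$ contains no fixed point, and is empty.

Fix $A$, and let $\pi\colon V\to X'$ be the Stein factorization of the morphism given by $L_A$. By the localization formula, intersection numbers of integral classes depend only on $\Gamma$, so they can be computed on $M$. There the pull-back of $c_1(A)^3$ vanishes. Hence $\dim X'\leqslant2$.

Let $A'$ be another ample bundle. For large $l$, both $L_{A'}$ and $lL_A-L_{A'}$ are globally generated. So $L_{A'}$ has degree zero on all curves in the fibers of $\pi$, and the ratios $s_{A',\sigma}/s_{A',\sigma'}$ are rational eigenfunctions on $X'$. Their weights generate $\Lambda$, because the ample bundles generate the equivariant Picard group of $X$.

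It follows that $X'$ is a surface with no nonconstant invariant rational functions. Its function field is generated by eigenfunctions, so it is $k(T)$. Thus $X'$ is a normal toric surface for $T$. The ample bundle on $X'$ that pulls back to $L_A$ has the same weights at fixed points as $A$. The two polygons coincide, so $X'\simeq X$, and $\pi$ induces the given map of vertices. Any morphism as in the statement pulls $A$ back to $L_A$, which gives uniqueness.
\end{proof}

\subsection{The points and lines}

By Lemma~\ref{lem:bundles}, the integral classes of $H$ and $E_1,\ldots,E_N$ define equivariant line bundles on $V$, which we denote by the same letters. Let $S=\pi^{-1}(1)$.

\begin{theorem}\label{thm:recover}
The sections of $H|_S$ define a morphism $S\to\PP^2$. Each $E_j|_S$ is the class of a unique effective divisor, which this morphism contracts to a $k$-point. The images $P_1,\ldots,P_n$ of $E_2,E_4,\ldots,E_{2n}$ are the points of a realization of $\cC$.
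\end{theorem}

\begin{proof}
Let $\sigma$ be the central cone of the $i$-th sector. By Remark~\ref{rem:central}, each vertex over $x_\sigma$ has two uncontracted edges, with labels $(1,0)$ and $(0,1)$. These are also the labels of their images, so $\pi$ maps both curves isomorphically. Hence $\pi$ is smooth at the fixed points over $x_\sigma$, and therefore over all of $U_\sigma$.

The fiber $F=\pi^{-1}(x_\sigma)$ is a smooth connected projective surface. Its weights at each fixed point form a basis of $\Lambda$, so it is a toric surface, determined by its graph. Thus $F$ is the iterated blow-up of $\PP^2$ described in Remark~\ref{rem:central}. On it, $H$ and $E_j$ are the pull-backs of $\cO(1)$ and of the $j$-th exceptional curve. In particular:
\begin{itemize}
\item $H$ and $E_j$ have no higher cohomology;
\item $H$ is globally generated and $h^0(H)=3$;
\item $h^0(E_j)=1$, and the divisor $D$ of a nonzero section satisfies $h^0(\cO_D)=1$ and $H\cdot D=0$.
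\end{itemize}

The only invariant neighborhood of $x_\sigma$ in $U_\sigma$ is $U_\sigma$ itself. By semicontinuity and base change, these statements therefore hold on every fiber over $U_\sigma$, including $S$. This proves the first two assertions.

The bundle $\pi_*H$ has a frame of eigensections over $U_\sigma$. We get an equivariant morphism
$$\beta\colon\pi^{-1}(U_\sigma)\longrightarrow U_\sigma\times\PP^2\; ,$$
where $T$ acts on $\PP^2$ with weights $(1,1)$, $0$, $(W,W+1)$. The divisors of class $E_{2j}$ in the fibers form an invariant relative divisor. Its image under $\beta$ is closed and invariant, and meets each fiber in one point. Over $1\in T$ this point is $P_j$. Over $x_\sigma$ it is $(1:0:0)$ if $j\in B_i$ and $(0:1:0)$ if $j\notin B_i$.

For $\xi$ inside $\sigma$, the latter point is thus the limit of $\xi(t)P_j$ as $t\to0$. The points of $\PP^2$ that do not tend to $(0:1:0)$ form the line on which the middle coordinate vanishes. Let $\ell_i$ be this line, viewed in the fiber over $1$. Then $P_j\in\ell_i$ if and only if $j\in B_i$. The plane and the points $P_j$ were defined in terms of $S$ alone, so they are the same for all sectors.
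\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:ham}, and part (2) is Theorem~\ref{thm:recover}. For the variety of Proposition~\ref{prop:alg}, the morphism $S\to\PP^2$ is the blow-down, so we recover the given points. This proves (3).

Finally, a compact K\"ahler manifold with a holomorphic Hamiltonian torus action with isolated fixed points has $h^{2,0}=0$ by \cite{CL}. It is therefore projective, and the action extends to an algebraic action of $T$. Conversely, a complex GKM variety carries an invariant K\"ahler form, for which the action is Hamiltonian.
\end{proof}

\section{Universality}\label{sec:consequences}

We use Mn\"ev's theorem \cite{Mn} in the form given by Lafforgue \cite[Chapter I]{La}. \emph{For every affine scheme $Y$ of finite type over $\ZZ$ there is a configuration whose space of realizations, modulo projective equivalence, is an open subscheme of some $Y\times\mathbb A^l$ that maps onto $Y$.} If $k$ is infinite, such an open subscheme has a $k$-point exactly when $Y$ does. Theorem~\ref{thm:main} therefore gives the following.

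\begin{theorem}\label{thm:equations}
For every finite system of polynomial equations with integer coefficients there is an eight-dimensional Hamiltonian GKM manifold with the following property. For every infinite field $k$, its graph is the graph of a GKM variety over $k$ if and only if the system has a solution in $k$.
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item For every number field $K$ there is a complex GKM fourfold whose graph is realized over a field $k$ of characteristic zero exactly when $K$ embeds in $k$. In particular, some complex GKM fourfolds have graphs that are not realized over $\RR$.
\item For every prime $p$ there is an eight-dimensional Hamiltonian GKM manifold whose graph is realized over an infinite field exactly when the field has characteristic $p$. No K\"ahler manifold has this graph.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use the minimal polynomial of a primitive element of $K$. For (2), use the equation $p=0$.
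\end{proof}

The graphs in (2) satisfy every necessary condition that holds for smooth projective GKM varieties over all fields. No collection of such conditions can therefore characterize the graphs of K\"ahler manifolds.

\begin{remark}
The valence four is optimal. On a complex GKM variety of dimension at most three, the general orbit has codimension at most one. Such a variety is toric, or is described by polyhedral data attached to finitely many distinct points of $\PP^1$ \cite{AHS}. Moving these points affects neither smoothness, nor projectivity, nor the graph, so they can be taken to be rational. A graph of valence at most three that is realized over $\CC$ is thus realized over $\QQ$.
\end{remark}

\end{document}
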